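\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\dist}{\operatorname{dist}}

\title{Reverse Shortest Paths in Unit-Disk Graphs\\ without Parametric Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a set of $n$ points in the plane, and let $G_r$ join two points of $P$ when they are at most $r$ apart. The \emph{reverse shortest path problem} asks for the least $r$ at which the distance in $G_r$ between two given points is at most a given $\lambda$. Wang and Zhao solved it deterministically in $O(\lfloor\lambda\rfloor n\log n)$ time and in $O(n^{5/4}\log^{7/4}n)$ time for unit edge weights, in $O(n^{5/4}\log^{5/2}n)$ time for Euclidean edge weights, and in $O(n\log^3 n)$ time under the $L_1$ metric. We give a short proof of all four bounds. It uses shortest path algorithms as black boxes and never simulates them. The main observation is that a binary search among certain nearest-neighbor distances has the effect of one Bellman--Ford round in the unknown optimal graph. The proof also lowers the weighted bound to $O(n^{5/4}\log^{9/4}n)$ and the $L_1$ bound to $O(n\log^2 n)$.
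\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $P$ be a set of $n$ points in the plane. For $r\ge 0$, the \emph{unit-disk graph} $G_r$ has vertex set $P$ and an edge $pq$ whenever $0<\|p-q\|\le r$. We call $\|p-q\|$ the \emph{length} of the edge. Its \emph{weight} $w(p,q)$ is $1$ in the \emph{unweighted} case and $\|p-q\|$ in the \emph{weighted} case. The norm is Euclidean, except in the $L_1$ version of the problem. An instance of the \emph{reverse shortest path} (RSP) problem consists of $P$, two points $s,t\in P$, and a number $\lambda$. The answer is the least radius $r^*$ for which $G_{r^*}$ has an $s$--$t$ path of total weight at most $\lambda$.

For a fixed radius, shortest paths take near-linear time, even though the graph may be dense. Cabello and Jej\v{c}i\v{c}~\cite{CJ} and Chan and Skrepetos~\cite{CS} gave $O(n\log n)$-time algorithms for the unweighted case, and Wang and Xue~\cite{WX} gave an $O(n\log^2 n)$-time algorithm for the weighted case. Since $r^*$ is a distance between two points of $P$, binary search with a distance selection algorithm~\cite{KS97} finds it in $O(n^{4/3}\log^3 n)$ time, as noted in~\cite{CJ}.

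Wang and Zhao~\cite{WZ} were the first to beat the exponent $4/3$. Their deterministic algorithms take $O(\lfloor\lambda\rfloor n\log n)$ and $O(n^{5/4}\log^{7/4}n)$ time in the unweighted case and $O(n^{5/4}\log^{5/2}n)$ time in the weighted case. The arXiv version of their paper also solves both $L_1$ problems in $O(n\log^3 n)$ time.

Later improvements are randomized and use the shrink-and-bifurcate technique of Avraham et al.~\cite{AFKKS}. Katz and Sharir~\cite{KS21} and Kaplan et al.~\cite{KKSS} reached the exponent $6/5$; see also~\cite{WZsel}. Chan and Huang~\cite{CH} reached $8/7$ in the weighted case and $9/8$ in the unweighted case. Like the Euclidean algorithms of~\cite{WZ}, all of these simulate a shortest path algorithm at the unknown radius $r^*$. To our knowledge, \cite{WZ} contains the only proof of the deterministic Euclidean bounds.

In this paper we prove all four bounds of~\cite{WZ}, two of them with a smaller logarithmic factor, without any such simulation. One argument covers both Euclidean cases.

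\subsection{Our approach}

The proof in~\cite{WZ} applies parametric search~\cite{Megiddo,Cole} to the algorithms of~\cite{CS} and~\cite{WX}. It must therefore control their internal state as $r$ varies. This involves a moving grid, upper envelopes of growing arcs, sorting the moving vertices of these envelopes with the AKS network, and a further divide-and-conquer in the weighted case. We need none of these. We keep an interval $(r_1,r_2]$ containing $r^*$, and we shrink it by binary search in sorted lists (Lemma~\ref{lem:search}).

\paragraph{The $L_2$ unweighted case.}
We compute the distances from $s$ in the known graph $G_{r_1}$. Consider an edge $uv$ of the unknown graph $G_{r^*}$. Among the points in the grid cell of $u$ that are no farther from $s$ than $u$ is, let $u'$ be the one nearest to $v$. Then $u'$ is at least as good a predecessor for $v$ as $u$. A \emph{round} searches for $r^*$ among all such distances $\|u'-v\|$. Either it finds $r^*$, or it raises $r_1$ far enough that every such edge $u'v$ is present. In the second case, every edge of $G_{r^*}$ has been relaxed in the sense of Bellman and Ford~\cite{Bellman}.

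We thus need only one round for each edge of an optimal path that is missing from $G_{r_1}$. There are at most $\lfloor\lambda\rfloor$ such edges. After distance selection has been applied to the cells with at most $m$ points, there are at most $4n/m$.

\paragraph{The $L_2$ weighted case.}
The algorithm and its correctness proof are unchanged. Only the cost of a round differs.

\paragraph{The $L_1$ cases.}
After a change of coordinates, $r^*$ is a difference of two coordinates, and one search finds it. This replaces the expanders and cuttings used in~\cite{WZ}.

\paragraph{Earlier ideas that we use.}
Grids for shortest paths appear in~\cite{CS,WX}. The division into large and small cells, with distance selection on the small ones, is due to Wang and Zhao~\cite{WZ}. They save a logarithmic factor there by working inside the selection algorithm of~\cite{KS97}. We get that factor from their later and faster selection algorithm~\cite{WZsel}, which we use as a black box (see Section~\ref{sec:con}). Ordering a cell by distance from $s$, and looking at its first point within range of $v$, comes from Wang and Xue~\cite{WX} and is also used in~\cite{WZ}. Searching sorted lists by weighted medians is classical~\cite{JM,FJ}, as is the use of coordinate differences for $L_\infty$ distances~\cite{Salowe}. Our contribution is the round and its analysis (Lemmas~\ref{lem:relax} and~\ref{lem:rounds}), which take the place of parametric search.

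\paragraph{Outline.}
Section~\ref{sec:pre} states the results we cite and proves the search lemma. Section~\ref{sec:first} introduces rounds, and Section~\ref{sec:second} reduces their number; these two sections give the unweighted bounds. Sections~\ref{sec:weighted} and~\ref{sec:L1} treat the weighted and $L_1$ problems, and Section~\ref{sec:con} has some final remarks.

\section{Preliminaries}
\label{sec:pre}

We work in the real RAM model. We assume that $s\ne t$ and $w(s,t)\le\lambda$, since otherwise the problem is trivial or has no solution. Let $d_r(p)$ be the least weight of a path from $s$ to $p$ in $G_r$, or $\infty$ if there is none. This value is nonincreasing in $r$. Call $r$ \emph{feasible} if $d_r(t)\le\lambda$, that is, if $r\ge r^*$. The graph $G_r$ changes only at interpoint distances, so $r^*$ is one of them. For a point $v$ and a finite set $U$, let $\dist(v,U)=\min_{u\in U}\|u-v\|$.

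Besides sorting and linear-time weighted medians~\cite{CLRS}, we use the following results. All are deterministic.

\begin{itemize}
\item \emph{Shortest paths.} Given $r$, all values $d_r(p)$ can be computed in $O(n)$ time in the $L_2$ unweighted case, once $P$ has been sorted by each coordinate~\cite{CS}. They can be computed in $O(n\log^2 n)$ time in the $L_2$ weighted case~\cite{WX}, and in $O(n\log n)$ time in the $L_1$ unweighted~\cite{Klost} and $L_1$ weighted~\cite{WZL1} cases.
\item \emph{Nearest neighbors.} For a planar set $U$ of $k$ points, a Voronoi diagram with point location can be built in $O(k\log k)$ time. It returns the Euclidean distance $\dist(v,U)$ for any $v$ in $O(\log k)$ time~\cite{SH,Kirkpatrick}.
\item \emph{Distance selection.} Given $k$ points in the plane and an index $j$, the $j$-th smallest of their $\binom k2$ Euclidean distances can be found in $O(k^{4/3}\log k)$ time~\cite{WZsel}.
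\end{itemize}

Our algorithms maintain an infeasible radius $r_1$ and a feasible radius $r_2$, so that $r_1<r^*\le r_2$. Initially $r_1=0$ and $r_2=\|s-t\|$. To \emph{test} a number $r$ is to decide whether it is feasible. If $r$ lies outside the open interval $(r_1,r_2)$, we already know the answer, and we call $r$ \emph{resolved}. Otherwise we compute $d_r(t)$ and replace $r_1$ or $r_2$ by $r$ accordingly. The interval only shrinks, so a resolved number stays resolved, and once $r_2=r^*$ this remains true. The next observation is immediate from the definition.

\begin{observation}
\label{obs:resolved}
If $r_2>r^*$, then every resolved number $z\le r^*$ satisfies $z\le r_1$.
\end{observation}

We will search lists that are too long to write down. A \emph{probe} computes the entry at a given position of a given list.

\begin{lemma}
\label{lem:search}
Given $O(n)$ sorted lists with at most $n^2$ entries each, we can resolve all their entries with $O(\log n)$ tests, $O(\log n)$ probes per list, and $O(n\log n)$ further time.
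\end{lemma}

\begin{proof}
In each list we keep a window of consecutive entries, outside which all entries are resolved. Initially the window is the whole list. Whenever a nonempty window is created or changed, we probe its middle entry.

Give each middle entry a weight equal to the size of its window, and test the weighted median $z$ of these entries. Suppose that $z$ is feasible. Then every number that is at least $z$ is resolved. From each window whose middle entry is at least $z$, delete that entry and all entries on its larger side. These windows hold at least half of the remaining entries, and each loses at least half of its own. The case of infeasible $z$ is symmetric.

Each such step takes one test and $O(n)$ time, apart from probes, and deletes at least a quarter of the remaining entries. All windows are therefore empty after $O(\log n)$ steps, and each list is probed at most once per step.
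\end{proof}

\begin{lemma}
\label{lem:coord}
With $O(\log n)$ tests and $O(n\log n)$ further time, we can resolve $|x(p)-x(q)|$ and $|y(p)-y(q)|$ for all $p,q\in P$, where $x(\cdot)$ and $y(\cdot)$ denote coordinates.
\end{lemma}

\begin{proof}
Sort the $x$-coordinates as $x_1\le\dots\le x_n$. For each $i$, the list $(x_j-x_i)_{j\ge i}$ is sorted and can be probed in constant time. Form the same lists for the $y$-coordinates and apply Lemma~\ref{lem:search}.
\end{proof}

\section{The $L_2$ unweighted case -- the first algorithm}
\label{sec:first}

The algorithm builds one grid and then repeats one operation, the round. Sections~\ref{sec:grid} and~\ref{sec:rounds} hold for both kinds of weights.

\subsection{Building the grid}
\label{sec:grid}

\begin{lemma}
\label{lem:grid}
With $O(\log n)$ tests and $O(n\log n)$ further time, we can either find $r^*$, or partition $P$ into \emph{cells} and compute a symmetric \emph{neighbor} relation on them such that:
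\begin{enumerate}
\item[(a)] each cell has at most $81$ neighbors, one of which is the cell itself;
\item[(b)] any two points of a cell are at most $r_1$ apart;
\item[(c)] the endpoints of every edge of $G_{r^*}$ lie in neighboring cells.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:coord} and let $\rho$ be the resulting value of $r_1$. Write $r^*=\|p-q\|$ with $p,q\in P$, and let $z$ be the larger of the two coordinate differences of $p$ and $q$. Then $z$ is resolved and $z\le r^*<2z$. If $r_2>r^*$, then $z\le\rho$ by Observation~\ref{obs:resolved}, so $2\rho$ is feasible. We therefore test $2\rho$, and if it is infeasible we return $r_2$, which equals $r^*$. Otherwise $0<r^*\le 2\rho$.

Scan $P$ by increasing $x$-coordinate. Start a new \emph{column} at each point that lies more than $\rho/2$ to the right of the first point of the current column. Form \emph{rows} in the same way from the $y$-coordinates. The cells are the nonempty intersections of a column and a row. Two cells are neighbors if their column numbers differ by at most $4$ and so do their row numbers. Sorting and binary search give all cells and neighbors in $O(n\log n)$ time.

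Part (a) is clear. Part (b) holds because a cell has diameter at most $\rho/\sqrt2$. For (c), points in columns $i<j$ differ in $x$-coordinate by more than $(j-i-1)\rho/2$, which is at least $2\rho\ge r^*$ when $j-i\ge5$. The same holds for rows.
\end{proof}

The cells are never rebuilt. Part (b) remains true because $r_1$ never decreases.

\subsection{Running the rounds}
\label{sec:rounds}

A \emph{round} consists of two steps.
\begin{enumerate}
\item Let $a$ be the current value of $r_1$, and compute $d_a(p)$ for all $p\in P$. For each cell $C$ and each value $\tau$ that $d_a$ takes on $C$ (possibly $\infty$), define
\[
C_\tau=\{u\in C : d_a(u)\le\tau\}.
\]
\item For each point $v$ and each neighbor $C$ of the cell of $v$, consider the list of the numbers $\dist(v,C_\tau)$, in order of increasing $\tau$. Resolve all these lists by Lemma~\ref{lem:search}.
\end{enumerate}
There are at most $81n$ lists. Each is sorted, because the sets $C_\tau$ grow with $\tau$.

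\begin{lemma}
\label{lem:relax}
Let $a$ and $a'$ be the values of $r_1$ before and after a round. If $r_2>r^*$ after the round, then for every edge $uv$ of $G_{r^*}$,
\[
d_{a'}(v)\le d_a(u)+w(u,v).
\]
\end{lemma}

\begin{proof}
Let $C$ be the cell of $u$, let $\tau=d_a(u)$, and let $u'$ be a point of $C_\tau$ nearest to $v$. Since $u'$ and $u$ both belong to $C_\tau$, and $a'\ge a$, we have
\[
d_{a'}(u')\le d_a(u')\le d_a(u)
\qquad\text{and}\qquad
\|u'-v\|\le\|u-v\|\le r^*.
\]
If $u'=v$, we are done. Otherwise, by Lemma~\ref{lem:grid}(c), the number $\|u'-v\|$ is an entry of one of the lists. It has been resolved, so it is at most $a'$ by Observation~\ref{obs:resolved}. Thus $u'v$ is an edge of $G_{a'}$. It is no longer than $uv$, so $w(u',v)\le w(u,v)$. Hence
\[
d_{a'}(v)\le d_{a'}(u')+w(u',v)\le d_a(u)+w(u,v). \qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:rounds}
Let $\pi$ be an $s$--$t$ path in $G_{r^*}$ of weight at most $\lambda$. If at most $h$ edges of $\pi$ are longer than the current value of $r_1$, then $r_2=r^*$ after $h$ more rounds.
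\end{lemma}

\begin{proof}
Suppose that $r_2>r^*$ after these rounds, and hence throughout them. Let $a_i$ be the value of $r_1$ after $i$ of the rounds, and call an edge \emph{long} if its length exceeds $a_0$. We claim that if a prefix of $\pi$ ends at $v$, has weight $W$, and contains $i$ long edges, then $d_{a_i}(v)\le W$.

The claim holds for the prefix consisting of $s$ alone. Appending an edge that is not long preserves it, because that edge belongs to $G_{a_i}$. Appending a long edge preserves it by Lemma~\ref{lem:relax}, applied to round $i+1$. For the whole path we get $d_{a_h}(t)\le\lambda$, which is impossible because $a_h$ is infeasible.
\end{proof}

\subsection{The running time}

\begin{lemma}
\label{lem:cost-unweighted}
In the unweighted case, a round takes $O(n\log n)$ time.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:grid}(b), each cell is a clique of $G_a$, so $d_a$ takes at most two values on it. The sets $C_\tau$ therefore have total size at most $2n$, and each list has at most two entries. We build a nearest-neighbor structure for each $C_\tau$ and compute all entries in $O(n\log n)$ time. A probe now takes constant time. Computing $d_a$ takes $O(n)$ time, as does each test, so Lemma~\ref{lem:search} gives the bound.
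\end{proof}

An unweighted path of weight at most $\lambda$ has at most $\lfloor\lambda\rfloor$ edges. So we build the grid, run $\lfloor\lambda\rfloor$ rounds, and return $r_2$. Lemmas~\ref{lem:grid}, \ref{lem:rounds} and~\ref{lem:cost-unweighted} give the first bound.

\begin{theorem}
\label{thm:first}
In the $L_2$ unweighted case, $r^*$ can be computed deterministically in $O(\lfloor\lambda\rfloor\, n\log n)$ time.
\end{theorem}

\section{The $L_2$ unweighted case -- the second algorithm}
\label{sec:second}

We now insert one search between the grid and the rounds. Fix a parameter $m\ge1$. A cell is \emph{small} if it has at most $m$ points and \emph{large} otherwise. The two lemmas of this section hold for both kinds of weights.

\begin{lemma}
\label{lem:small}
With $O(\log n)$ tests and $O(nm^{1/3}\log^2 n)$ further time, we can resolve all distances between points of neighboring small cells.
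\end{lemma}

\begin{proof}
For each pair $C,C'$ of neighboring small cells, possibly equal, take the sorted list of all interpoint distances of $C\cup C'$. Apply Lemma~\ref{lem:search} to these $O(n)$ lists. A probe is a distance selection on $k=|C\cup C'|\le 2m$ points, so it costs $O(km^{1/3}\log n)$. The sizes $k$ sum to $O(n)$ by Lemma~\ref{lem:grid}(a), and each list is probed $O(\log n)$ times.
\end{proof}

\begin{lemma}
\label{lem:few}
After the search of Lemma~\ref{lem:small} and $\lfloor 4n/m\rfloor$ rounds, $r_2=r^*$.
\end{lemma}

\begin{proof}
We may assume that $r_2>r^*$ after the search. Among the minimum-weight $s$--$t$ paths in $G_{r^*}$, let $\pi$ have the fewest edges. No cell contains three vertices of $\pi$. Otherwise the first and last of them would be adjacent by Lemma~\ref{lem:grid}(b), and using that edge would reduce the number of edges without increasing the weight.

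There are at most $n/m$ large cells, so at most $4n/m$ edges of $\pi$ have an endpoint in a large cell. Every other edge of $\pi$ joins neighboring small cells. Its length is resolved and at most $r^*$, and hence at most $r_1$ by Observation~\ref{obs:resolved}. Now apply Lemma~\ref{lem:rounds}.
\end{proof}

The full algorithm builds the grid, applies Lemma~\ref{lem:small}, runs $\lfloor4n/m\rfloor$ rounds, and returns $r_2$. Let $R\ge n\log n$ bound both the time for a round and the time for $O(\log n)$ tests. The total time is then
\begin{equation}
\label{eq:total}
O\bigl(nm^{1/3}\log^2 n+(1+n/m)\,R\bigr).
\end{equation}
In the unweighted case, $R=O(n\log n)$ by Lemma~\ref{lem:cost-unweighted}. Taking $m=(n/\log n)^{3/4}$ makes both terms $O(n^{5/4}\log^{7/4}n)$.

\begin{theorem}
\label{thm:second}
In the $L_2$ unweighted case, $r^*$ can be computed deterministically in $O(n^{5/4}\log^{7/4}n)$ time.
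\end{theorem}

\section{The $L_2$ weighted case}
\label{sec:weighted}

We run the algorithm of Section~\ref{sec:second} unchanged. The lists in a round may now be long, so we compute their entries only when they are probed.

\begin{lemma}
\label{lem:cost-weighted}
In the weighted case, a round takes $O(n\log^3 n)$ time.
\end{lemma}

\begin{proof}
Sort each cell by $d_a$, so that every set $C_\tau$ is a prefix of its cell. Build a balanced binary tree over this order, and store at each node a nearest-neighbor structure for the points below it, as in~\cite{Bentley}. This takes $O(n\log^2 n)$ time over all cells. A prefix is the union of the sets of $O(\log n)$ nodes, so a probe takes $O(\log^2 n)$ time.

The round makes $O(n\log n)$ probes. It also makes $O(\log n)$ shortest path computations, each taking $O(n\log^2 n)$ time.
\end{proof}

Substitute $R=O(n\log^3 n)$ and $m=(n\log n)^{3/4}$ in~\eqref{eq:total}. Both terms become $O(n^{5/4}\log^{9/4}n)$, which is within the bound $O(n^{5/4}\log^{5/2}n)$ of~\cite{WZ}.

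\begin{theorem}
\label{thm:weighted}
In the $L_2$ weighted case, $r^*$ can be computed deterministically in $O(n^{5/4}\log^{9/4}n)$ time.
\end{theorem}

\section{The $L_1$ RSP problem}
\label{sec:L1}

Since $|x|+|y|=\max\{|x+y|,|x-y|\}$, every $L_1$ distance is a coordinate difference with respect to the coordinates $x+y$ and $x-y$. In particular, $r^*$ is such a difference. Apply Lemma~\ref{lem:coord} in these coordinates. It resolves $r^*$, and since $r_1<r^*\le r_2$, this forces $r_2=r^*$. Each of the $O(\log n)$ tests takes $O(n\log n)$ time.

\begin{theorem}
\label{thm:L1}
In the $L_1$ unweighted and weighted cases, $r^*$ can be computed deterministically in $O(n\log^2 n)$ time.
\end{theorem}

\section{Concluding remarks}
\label{sec:con}

Distance selection enters only through Lemma~\ref{lem:small}, and Theorems~\ref{thm:first} and~\ref{thm:L1} do not use it. With the older $O(k^{4/3}\log^2 k)$ algorithm of~\cite{KS97}, the first term of~\eqref{eq:total} gains a factor $\log n$. After rebalancing $m$, the same proof gives Theorems~\ref{thm:second} and~\ref{thm:weighted} with an extra factor $\log^{3/4}n$.

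Wang and Zhao~\cite{WZ} also consider a single-source version, in which $r$ is feasible if $d_r(p)\le\lambda$ for every $p\in P$. Our four bounds hold for it as well. Start from $r_2=\max_p\|s-p\|$ and use this notion of feasibility in the tests. The number $h$ of rounds that we run does not depend on $t$. If $r_2>r^*$ at the end, the proof of Lemma~\ref{lem:rounds} gives $d_{a_h}(t)\le\lambda$ for every $t\in P$, which again contradicts the infeasibility of $a_h$. The other proofs are unchanged.

\end{document}
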